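\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\Ad}{\op{Ad}}
\newcommand{\ind}{\op{ind}}
\newcommand{\dom}{\op{dom}}
\newcommand{\sgn}{\op{sgn}}
\newcommand{\id}{\op{id}}
\newcommand{\Cyl}{\op{Cyl}}
\newcommand{\acou}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
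\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Finitely summable twisted spectral triples in every $K$-homology class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unital $C^*$-algebra without an amenable trace has no finitely summable spectral triple. We show that, for a large class of algebras, twisting removes this obstruction and leaves no other. Let $A$ be a separable unital exact $C^*$-algebra which is simple and infinite-dimensional or, more generally, prime and antiliminal. For every $p>0$, every $K$-homology class of $A$ is represented by a $p$-summable twisted spectral triple over a dense subalgebra of $A$ itself, with a twist that comes from a flow on $A$. This covers all unital Kirchberg algebras and the reduced $C^*$-algebras of all exact ICC groups. The main step is a result in $C^*$-dynamics: each of these algebras has an approximately inner flow which is implemented, in a faithful irreducible representation, by a Hamiltonian with finite partition function.
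\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Connes~\cite{Co}, a finitely summable spectral triple $(\cA,\cH,D)$ produces a hypertrace, i.e., a state on $\cL(\cH)$ having $\cA$ in its centralizer. This excludes purely infinite $C^*$-algebras and the reduced $C^*$-algebras of non-amenable groups from finite-dimensional spectral geometry. In order to reach type III situations, Connes-Moscovici~\cite{CM} proposed to ask only for the boundedness of $Da-\sigma(a)D$, where $\sigma$ is an automorphism of $\cA$. The finitely summable twisted spectral triples in the literature are mainly of the following kinds:
\begin{itemize}
\item Conformal deformations of ordinary spectral triples, and crossed products by conformal diffeomorphisms or scaling automorphisms~\cite{CM,Mo}.
\item Triples built from the Hamiltonians of specific quantum statistical systems~\cite{GMT}.
\item Exponentials of ordinary spectral triples, introduced by Goffeng-Mesland-Rennie~\cite{GMR}. There the twist need not preserve the given algebra, which is then replaced by a larger one.
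\end{itemize}
The index theory of these objects was developed by Connes-Moscovici~\cite{CM} and Ponge-Wang~\cite{PW}. What has been missing is an existence theorem. The hope that twisting should restore finite summability on the algebras excluded by Connes' theorem is discussed in the introduction of~\cite{GMR}. It leads to a precise question: given a $C^*$-algebra $A$, which of its $K$-homology classes come from finitely summable twisted spectral triples over dense subalgebras of $A$?

The aim of this paper is to show that all of them do, as soon as $A$ is separable, unital and exact, and has a faithful irreducible representation containing no non-zero compact operator. We call such algebras \emph{admissible}. They include all infinite-dimensional separable unital simple exact $C^*$-algebras. Given $x\in K^*(A)$ and $p>0$, we obtain a Lipschitz regular twisted spectral triple $(\cA,\cH,D)_\sigma$, with $\cA$ dense in $A$, such that
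\[
[(\cH,\sgn D)]=x \qquad\text{and}\qquad \Tr|D|^{-s}<\infty \ \Longleftrightarrow\ s\geq p
\]
(Theorem~\ref{thm:main}). The twist is the value at $t=-i$ of a flow on $A$, as in the condition (1PG) of~\cite{CM}. In the even case the idempotents over $\cA$ generate $K_0(A)$, and the index of the operator $\sigma(e)De$ studied in~\cite{PW} is $\acou{x}{[e]}$. We assume neither nuclearity, nor the UCT, nor any regularity property such as $\mathcal Z$-stability. For instance, the theorem applies to $C^*_r(\mathbb F_2)$ and $C_r^*(\op{SL}_3(\Z))$. For these two algebras we know of no earlier finitely summable twisted spectral triple, even in the zero class.

The closest earlier results of this type concern particular families of algebras. Finitely summable ordinary spectral triples exhaust the $K$-homology of crossed products of finite CW-complexes by finitely generated nilpotent groups~\cite{DGL}. In the presence of Connes' obstruction, finitely summable \emph{bounded} Fredholm modules have been constructed for Cuntz-Krieger algebras~\cite{GM}, hyperbolic groups~\cite{EN} and Smale spaces~\cite{Ge}.

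As in~\cite{GMT,GMR}, our operators have the form $D=Fe^{h}$. The difficulty is to find a Hamiltonian $h$ such that
\begin{equation}\label{eq:intro}
\Tr e^{-h}<\infty \qquad\text{and}\qquad e^{ith}Ae^{-ith}=A \quad \forall t\in\R,
\end{equation}
when $A$ is given with no symmetry at all. We solve this problem, compatibly with any $K$-homology class, in Theorem~\ref{thm:flow}. Kishimoto~\cite{Ki2} constructed non-trivial approximately inner flows on arbitrary separable antiliminal $C^*$-algebras, but with no control of a partition function. Flows with prescribed KMS states are known on AF algebras, on various $\mathcal Z$-stable algebras and on UCT Kirchberg algebras~\cite{ET,EST,ES,Ne}. Those constructions use classification to identify the algebra, or a tensor factor of it, with a model. We only use the classification of \emph{maps} from $A$ into auxiliary algebras. Our flows are approximately inner. In particular, $\cO_2$ has an approximately inner flow with KMS states, which shows that the symmetry assumption in a theorem of J{\o}rgensen~\cite{Jo} cannot be dropped (see Remark~\ref{rmk:Jorgensen}).

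The proof of~(\ref{eq:intro}) runs as follows. We embed $A$ into a Kirchberg algebra $E$ which has a flow $\gamma$ with finite partition function. Suppose that $\gamma$ is close, on a finite subset of $A$, to an inner flow $\alpha$ of $A$. We join the two flows by a periodically driven system over the $2$-sphere, with $\alpha$ at one pole and $\gamma$ at the other. Quantizing a disk centered at the first pole, we approximate this system by a new inner flow of $A$. Quantizing a disk centered at the second pole, we approximate it by a flow with finite partition function on a larger Kirchberg algebra. Kirchberg's uniqueness theorem then matches the two approximations. The two new flows agree on a larger set and with any prescribed precision, and so we can iterate.

The plan of the paper is the following. In Section~\ref{sec:defs}, we recall the notion of a twisted spectral triple and introduce Gibbs modules. In Section~\ref{sec:Kirchberg}, we construct Gibbs modules over Kirchberg algebras. In Section~\ref{sec:approx}, we establish three approximation lemmas. In Section~\ref{sec:flow}, we construct the flow on $A$. In Section~\ref{sec:triples}, we derive the existence theorem for twisted spectral triples. The proofs of two lemmas are postponed to Appendix~\ref{app:cylinder} and Appendix~\ref{app:idempotents}.

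\section{Twisted Spectral Triples and Gibbs Modules}\label{sec:defs}
In this section, we fix the terminology. Hilbert spaces are separable, and embeddings and representations of unital $C^*$-algebras are unital. We write u.c.p.\ for ``unital completely positive''. A \emph{Kirchberg algebra} is a separable, unital, nuclear, simple, purely infinite $C^*$-algebra. We refer to~\cite{BO} for nuclearity, exactness and the theorems of Arveson, Choi-Effros and Voiculescu.

\subsection{Twisted spectral triples}
\begin{definition}[\cite{CM}]
An odd twisted spectral triple $(\cA,\cH,D)_\sigma$ is given by:
\begin{enumerate}
\item A unital $*$-algebra $\cA\subset\cL(\cH)$ and an automorphism $\sigma$ of $\cA$ with $\sigma(a)^*=\sigma^{-1}(a^*)$.
\item A selfadjoint operator $D$ with compact resolvent, whose domain is preserved by $\cA$, and such that $[D,a]_\sigma:=Da-\sigma(a)D$ is bounded for every $a\in\cA$.
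\end{enumerate}
An even twisted spectral triple has, in addition, a $\Z_2$-grading of $\cH$ for which $\cA$ is even and $D$ is odd.
\end{definition}

The triple is \emph{$p$-summable} if $\Tr|D|^{-p}<\infty$, the inverse being taken on $(\ker D)^\perp$. It is \emph{Lipschitz regular} if the operators $[|D|,a]_\sigma$ are bounded as well. In the latter case $(\cH,\sgn D)$ is a Fredholm module over the norm closure of $\cA$ (see~\cite{CM,GMR}), and we say that the triple represents its class. In the even case, Ponge-Wang~\cite{PW} attach to an idempotent $e\in M_l(\cA)$ the odd operator
\[
D_{e,\sigma}=\sigma(e)D:e(\dom D)^l\longrightarrow\sigma(e)\cH^l,
\]
and they set $\ind D_{e,\sigma}=\frac12(\ind D^+_{e,\sigma}-\ind D^-_{e,\sigma})$.

\begin{remark}
In contrast to~\cite{PW}, we do not require $\cA$ to be closed under holomorphic functional calculus. That condition forces $\sigma$ to preserve spectra, which already fails for the conformal Dirac spectral triple of the round sphere: if $\phi$ is a hyperbolic M\"obius transformation, then $U_\phi$ is unitary while $\sigma(U_\phi)$ has spectral radius~$>1$. Lemma~\ref{lem:idempotents} will ensure that our algebras nevertheless see all of $K_0$.
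\end{remark}

\subsection{Flows and Gibbs modules}
A \emph{flow} on a unital $C^*$-algebra $C$ is a point-norm continuous one-parameter group $\gamma$ of $*$-automorphisms. It is \emph{approximately inner} if there are selfadjoint elements $k_n\in C$ such that $e^{itk_n}ce^{-itk_n}\to\gamma_t(c)$ for all $c\in C$, uniformly for $t$ in compact sets. If $\gamma$ has generator $\delta$ and $y=y^*\in C$, we denote by $\gamma^y$ the flow generated by $\delta+i[y,\cdot]$. Thus $\gamma_t^y=\Ad w_t\circ\gamma_t$, where
\begin{equation}\label{eq:Dyson}
w_t=\sum_{n\geq0}(it)^n\int_{0\leq t_1\leq\cdots\leq t_n\leq1}\gamma_{tt_1}(y)\cdots\gamma_{tt_n}(y)\,dt_1\cdots dt_n .
\end{equation}
Every differentiable unitary cocycle, $w_{t+t'}=w_t\gamma_t(w_{t'})$, has this form with $y=-i\dot w_0$. If $\gamma_t=\Ad e^{ith}$ in some representation, then $\gamma^y_t=\Ad e^{it(h+y)}$.

\begin{definition}
A Gibbs module $\cM=(\cH,F,h)$ over a unital $C^*$-algebra $C$ consists of a faithful representation $C\subset\cL(\cH)$ and two commuting selfadjoint operators $F$ and $h$ such that
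\begin{enumerate}
\item $F^3=F$, $\dim\ker F<\infty$, and $[F,c]$ is compact for all $c\in C$.
\item $\Tr e^{-h}<\infty$, and $\Ad e^{ith}$ restricts to a flow on $C$, called the flow of $\cM$.
\end{enumerate}
In the even case $\cH$ is $\Z_2$-graded, $C$ and $h$ are even, and $F$ is odd. In the odd case there is no grading, and all operators are called even. We say that $\cM$ is irreducible if $C''$ consists of all even bounded operators.
\end{definition}

A Gibbs module has a class $[\cM]=[(\cH,F)]\in K^*(C)$. We treat both parities at once, and we denote by $\cK^{\mathrm{ev}}$ the algebra of even compact operators.

\begin{definition}
Let $\kappa:C\to C'$ be an embedding. A Gibbs module $(\cH',F',h')$ over $C'$ is an $\ve$-extension along $\kappa$ of a Gibbs module $(\cH,F,h)$ over $C$ if
\[
\cH'=\cH\oplus\cH'',\qquad F'=F\oplus F'',\qquad h'=h\oplus h'',\qquad \kappa(c)=c\oplus\kappa''(c),
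\]
where $(F'')^2=1$, $[F'',\kappa''(c)]=0$ for all $c\in C$, and $\Tr e^{-h''}<\ve$.
\end{definition}

We stress that $\kappa$ is not required to intertwine the flows. The class of an extension pulls back to the class of the original module. Moreover, an $\ve'$-extension of an $\ve$-extension is an $(\ve+\ve')$-extension.

\subsection{Admissible algebras}
\begin{definition}
A $C^*$-algebra is admissible if it is separable, unital and exact, and has a faithful irreducible representation whose range contains no non-zero compact operator.
\end{definition}

For separable algebras the last condition means that the algebra is prime and antiliminal.

\begin{example}
An infinite-dimensional separable unital simple exact $C^*$-algebra is admissible. This includes all Kirchberg algebras. It also includes $C(M)\rtimes_r\Gamma$ for any minimal topologically free action of a countable exact group on a closed manifold of positive dimension, whether or not the action is conformal.
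\end{example}

\begin{example}
A $C^*$-algebra with a faithful factor representation of type II or III is prime and antiliminal. Therefore $C^*_r(\Gamma)$ is admissible for every countably infinite exact ICC group, e.g., for $\Gamma=\mathbb F_2$ and $\Gamma=\op{SL}_3(\Z)$.
\end{example}

\section{Gibbs Modules over Kirchberg Algebras}\label{sec:Kirchberg}
In this section, we show that any $K$-homology class of an exact algebra is the restriction of the class of a Gibbs module over a Kirchberg algebra. We first collect the results from classification theory that we shall need.

\subsection{Maps into purely infinite algebras}
A $*$-homomorphism is \emph{full} if the image of each non-zero element generates the target as a closed ideal.

\begin{theorem}[{Kirchberg; see~\cite[Theorems A and B]{Ga}}]\label{thm:Kirchberg}
Let $Z$ be a separable unital exact $C^*$-algebra.
\begin{enumerate}
\item If $E$ is a Kirchberg algebra, then any element of $KK(Z,E)$ mapping $[1_Z]$ to $[1_E]$ is the class of an embedding $Z\to E$.
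\item Let $\Phi^0,\Phi^1:Z\to B$ be unital full $*$-homomorphisms joined by a point-norm continuous path of nuclear $*$-homomorphisms. Assume that $Z$ is a Kirchberg algebra, or that each separable subset of $B$ commutes with a unital copy of $\cO_\infty$ in $B$. Then $\Phi^0$ and $\Phi^1$ are approximately unitarily equivalent.
\end{enumerate}
\end{theorem}

To obtain (2) from~\cite[Theorem B]{Ga}, note that either assumption makes the maps strongly $\cO_\infty$-stable. In addition, a partition of unity shows that the path is a nuclear map into $C([0,1],B)$, so $\Phi^0$ and $\Phi^1$ agree in $KK_{\mathrm{nuc}}(Z,B)$.

We fix a free ultrafilter $\omega$ on $\N$. Ultraproducts are denoted by $\prod_\omega E_N$ and ultrapowers by $E_\omega$.

\begin{lemma}\label{lem:ultra}
Let $B=\prod_\omega E_N$ be an ultraproduct of Kirchberg algebras, and let $Z$ be separable, unital and exact.
\begin{enumerate}
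\item $B$ is simple and purely infinite, and each of its separable subsets commutes with a unital copy of $\cO_\infty$ in $B$.
\item A $*$-homomorphism $Z\to B$ induced by u.c.p.\ maps $Z\to E_N$ is nuclear.
\item Approximately unitarily equivalent $*$-homomorphisms $Z\to B$ are unitarily equivalent.
\item If $\Phi,\Phi':Z\to B$ are unital $*$-homomorphisms, with $\Phi$ injective and $\Phi'$ nuclear, then there is an isometry $S\in B$ such that $\Phi(b)S=S\Phi'(b)$ for all $b\in Z$.
\item If $A\subset B$ is a separable $C^*$-subalgebra, then a unitary of $B\cap A'$ with trivial class in $K_1(B\cap A')$ is a finite product of exponentials $e^{ig}$, $g=g^*\in B\cap A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
All this is standard. Part (1) follows from~\cite[\S6.2]{Ro} and the isomorphisms $E_N\simeq E_N\otimes\cO_\infty^{\otimes\infty}$ of~\cite{KP}. Part (2) holds because a product of nuclear contractive completely positive maps with exact domain is nuclear~\cite[Proposition~3.3]{Da}. Part (3) is the usual diagonal argument.

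By~\cite[Proposition 1.7]{KP}, a nuclear u.c.p.\ map from a unital simple purely infinite algebra to itself is a point-norm limit of maps $b\mapsto S^*bS$, where $S$ is an isometry. We approximate $\Phi'\Phi^{-1}$ by u.c.p.\ maps factoring through matrix algebras and extend these to $B$ by Arveson's theorem. A diagonal argument then gives an isometry with $S^*\Phi(\cdot)S=\Phi'$. As $\Phi'$ is multiplicative, (4) follows.

For (5), choose a separable unital subalgebra $B_0\subset B\cap A'$ in which the unitary already has trivial class, and a copy of $\cO_\infty$ commuting with $A$ and $B_0$. This gives a unital $*$-homomorphism $B_0\otimes\cO_\infty\to B\cap A'$. In $B_0\otimes\cO_\infty$ any unitary with trivial class is connected to $1$ (see~\cite[\S2.1]{Ph}).
\end{proof}

\subsection{The Fock space extension}
The next lemma relies on the following theorem of Kumjian~\cite[\S\S2--3]{Ku}. If a separable unital nuclear $C^*$-algebra $C$ acts faithfully on a Hilbert space $L$, with no non-zero element acting compactly, then the Toeplitz-Pimsner algebra of the bimodule $L\otimes C$ is a Kirchberg algebra.

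\begin{lemma}\label{lem:Fock}
Let $\cM=(\cH,F,h)$ be a Gibbs module over a separable nuclear $C^*$-algebra $C$, and let $\ve>0$. Then $\cM$ has an irreducible $\ve$-extension $(\cH',F',h')$ over a Kirchberg algebra $E$, along an embedding $C\to E$ which intertwines the flows. Moreover, $\Tr e^{-\beta h'}=\infty$ for all $\beta<1$.
\end{lemma}
\begin{proof}
Let $\tilde\cH$ be the direct sum of $\cH$ and a copy of $\ker F$, taken with the opposite grading in the even case. Let $\tilde F$ be the symmetry which agrees with $F$ on $\cH\ominus\ker F$ and exchanges the two copies of $\ker F$. Set
\[
\tilde h=h\oplus h|_{\ker F},\qquad \tilde C=(C\oplus0)+\cK^{\mathrm{ev}}(\tilde\cH).
\]
Then $\tilde C$ is unital and nuclear, and $(\tilde\cH,\tilde F,\tilde h)$ is a Gibbs module over it. We let $\tilde C$ act on the ungraded space $L=\tilde\cH\otimes\ell^2$, and we set
\[
h_L=\tilde h\otimes1+1\otimes\op{diag}\bigl(\mu+\log(j\log^2j)\bigr)_{j\geq2}.
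\]
The number $\vartheta=\Tr e^{-h_L}$ tends to $0$ as $\mu\to\infty$, whereas $\Tr e^{-\beta h_L}=\infty$ for $\beta<1$.

Consider the Fock space $\hat\cH=\bigoplus_{n\geq0}L^{\otimes n}\otimes\tilde\cH$. On each summand we let $\tilde C$ act on the first tensor factor, while the grading and $\hat F=1\otimes\tilde F$ act on the last one. Let $\hat h$ be the sum of the Hamiltonians of all the factors. For $\xi\in L$ let $T_\xi$ be the creation operator $\zeta\mapsto\xi\otimes\zeta$. The algebra $\cT$ generated by $\tilde C$ and the $T_\xi$ is the Toeplitz-Pimsner algebra of $L\otimes\tilde C$, in the representation induced from $\tilde\cH$, and so it is a Kirchberg algebra. For $c\in\tilde C$ we have
\[
[\hat F,T_\xi]=0,\qquad [\hat F,c]=[\tilde F,c]\oplus0,\qquad e^{it\hat h}T_\xi e^{-it\hat h}=T_{e^{ith_L}\xi},
\]
and $\Ad e^{it\hat h}$ induces the given flow on $\tilde C$. The summands with $n\geq1$ contribute $\vartheta(1-\vartheta)^{-1}\Tr e^{-\tilde h}$ to $\Tr e^{-\hat h}$, which is $<\ve$ for large $\mu$. Thus $(\hat\cH,\hat F,\hat h)$ is a Gibbs module over $\cT$.

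If $(\xi_j)$ is an orthonormal basis of $L$, then $1-\sum T_{\xi_j}T_{\xi_j}^*$ is the projection onto $\tilde\cH$. Hence $\cT''$ contains $\cK^{\mathrm{ev}}(\tilde\cH)\oplus0$. Multiplying by creation operators and their adjoints, we see that the module is irreducible.

Finally, we compress everything by the invariant projection $1_C\in\tilde C$. The corner $E=1_C\cT1_C$ is a Kirchberg algebra. The summand $n=0$ gives back $\cM$, and on the other summands $C$ commutes with $\hat F$. This is the required extension.
\end{proof}

\begin{proposition}\label{prop:start}
Let $A$ be a separable unital exact $C^*$-algebra and $x\in K^i(A)$, $i=0,1$. Then there are an embedding $\iota$ of $A$ into a Kirchberg algebra $E$ and an irreducible Gibbs module $\cM$ over $E$ such that $\iota^*[\cM]=x$.
\end{proposition}
\begin{proof}
If $i=0$, let $C=\C^2$ act diagonally on $\cH=\C\oplus\C$ with its natural grading, let $F$ be the flip, and set $h=0$ and $e=(1,0)$. If $i=1$, let $\cH=\ell^2(\Z)$ and $h=\op{diag}(|n|)$. Let $u$ be the bilateral shift and $P$ the projection onto $\{n\geq0\}$, and set $F=2P-1$, $C=C^*(u,P)$ and $e=1$. This algebra is commutative modulo compact operators, hence nuclear, and $e^{ith}ue^{-ith}=ue^{itF}$. In both cases we obtain a Gibbs module with $F^2=1$, and a class $y\in K_i(C)$, namely $[e]$ or $\pm[u]$, whose Kasparov product with it is $1$.

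Form $\cT\supset C$ and $\hat\cM=(\hat\cH,\hat F,\hat h)$ as in the previous proof. The class $\nu=x\otimes_\C y\in KK(A,\cT)$ satisfies $\nu\otimes_\cT[\hat\cM]=x$. It maps $[1_A]$ to $m[e]$, where $m=\acou{x}{[1_A]}$ if $i=0$ and $m=0$ if $i=1$. Let $T_1,T_2,\ldots$ be the creation operators of orthonormal eigenvectors of $h_L$ in $eL$. Set
\[
q=\sum_{j=1}^mT_jeT_j^*\quad\text{if }m>0,\qquad q=e-\sum_{j=1}^{1-m}T_jeT_j^*\quad\text{if }m\leq0 .
\]
Then $q$ is a non-zero projection of class $m[e]$ which commutes with $\hat h$. As $[\hat F,q]$ has finite rank, so do $q-(q\hat Fq)^2$ and $q\hat Fq-\sgn(q\hat Fq)$. Therefore $\cM=(q\hat\cH,\sgn(q\hat Fq),q\hat h)$ is an irreducible Gibbs module over $E=q\cT q$, and its class is the restriction of $[\hat\cM]$. The inclusion $E\subset\cT$ is a $KK$-equivalence, so by Theorem~\ref{thm:Kirchberg} the class $\nu$ comes from an embedding $\iota:A\to E$. Then $\iota^*[\cM]=x$.
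\end{proof}

\section{Suspensions, Quantization, and Mapping Cylinders}\label{sec:approx}
In this section, we prepare the tools that will allow us to pass from one flow to another.

\subsection{Suspensions}
Let $E$ be a Kirchberg algebra. Consider a point-norm continuous family $\theta_s(\tau)$, $(s,\tau)\in[0,1]^2$, of automorphisms of $E$ such that $\theta_s(0)=\id$. We extend it to $\tau\in\R$ by the rule $\theta_s(\tau+1)=\theta_s(\tau)\theta_s(1)$. Set $\T=\R/\Z$. The \emph{suspension} of $\theta$ is the flow $\eta$ on $C([0,1]\times\T,E)$ given by
\begin{equation}\label{eq:suspension}
(\eta_tb)(s,\tau)=\theta_s(\tau)\theta_s(\tau-t)^{-1}\bigl(b(s,\tau-t)\bigr).
\end{equation}
This is the usual way of making a periodic evolution autonomous (compare~\cite{Ho}).

Let $\bD$ be the closed unit disk with polar coordinates $\zeta=se^{2i\pi\tau}$. We identify $C(\bD,E)$ with the algebra of functions on $[0,1]\times\T$ that are constant on $\{s=0\}$, and $E$ with the constant functions. A flow $\gamma$ on $E$ gives a flow $\hat\gamma$ on $C(\bD,E)$ by
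\[
(\hat\gamma_tb)(s,\tau)=\gamma_t\bigl(b(s,\tau-t)\bigr).
\]
If $\theta_0(\tau)=\gamma_\tau$, then $\eta$ preserves $C(\bD,E)$. The next lemma says that $\eta$ is then close to an inner perturbation of $\hat\gamma$, whatever the family does away from $s=0$.

\begin{lemma}\label{lem:suspension}
Assume that $\theta_0(\tau)=\gamma_\tau$ for some flow $\gamma$. Given a finite set $\cF\subset E$ and $\ve>0$, there is a selfadjoint $y\in C(\bD,E)$, vanishing at the center, such that
\[
\|\hat\gamma^y_t(a)-\eta_t(a)\|<\ve\qquad\text{for all $a\in\cF$ and $|t|\leq2$}.
\]
\end{lemma}
\begin{proof}
The family $\theta_s(\tau)\gamma_{-\tau}$ defines an embedding $E\to C([0,1]^2,E)$. Contracting the square to $(0,0)$ deforms it to the constant embedding. By Theorem~\ref{thm:Kirchberg} there are unitaries $v_n\in C([0,1]^2,E)$ such that $\Ad v_n(s,\tau)\to\theta_s(\tau)\gamma_{-\tau}$ pointwise on $E$, uniformly in $(s,\tau)$. On the sides $s=0$ and $\tau=0$ the limit is the identity. Replacing $v_n(s,\tau)$ by
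\[
v_n(s,\tau)v_n(s,0)^*v_n(0,0)v_n(0,\tau)^*,
\]
we may therefore assume that $v_n=1$ on these two sides. The families $\Ad v_n(s,\tau)\circ\gamma_\tau$ converge to $\theta$, and their inverses converge to $\theta^{-1}$, uniformly in $(s,\tau)$ and on compact subsets of $E$. Hence, taking $v=v_n$ with $n$ large, the suspension $\eta'$ of $\Ad v(s,\tau)\circ\gamma_\tau$ is within $\ve/2$ of $\eta$ on $\cF$ for $|t|\leq2$.

Extend $v$ continuously to $\tau\in\R$ by $v(s,\tau+1)=v(s,\tau)\gamma_\tau(v(s,1))$, and set
\[
w_t(s,\tau)=v(s,\tau)\gamma_t\bigl(v(s,\tau-t)\bigr)^* .
\]
This function is $1$-periodic in $\tau$ and equal to $1$ for $s=0$. It is a norm-continuous unitary $\hat\gamma$-cocycle in $C(\bD,E)$, and $\eta'_t=\Ad w_t\circ\hat\gamma_t$.

It remains to smooth the cocycle, as in~\cite{Ki1}. Let $g=\int f(r)w_r\,dr$, where $f$ is a smooth probability density supported near $0$. Then $g$ and the unitary $u=g|g|^{-1}$ are close to $1$, and they equal $1$ at the center. The function $g_t=w_t\hat\gamma_t(g)=\int f(r-t)w_r\,dr$ is smooth in $t$. Therefore
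\[
w'_t=u^*w_t\hat\gamma_t(u)=u^*g_t|g_t|^{-1}
\]
is a smooth cocycle, equal to $1$ at the center, with $\|w_t'-w_t\|\leq2\|u-1\|$. If the support of $f$ is small enough, then $y=-i\dot w'_0$ has the required properties.
\end{proof}

\subsection{Quantization of the disk}
\begin{lemma}\label{lem:disk}
There are Hermitian matrices $z_N\in M_N(\C)$ and u.c.p.\ maps $Q_N:C(\bD,E)\to M_N(\C)\otimes E$, with $Q_N(a)=1\otimes a$ for $a\in E$, having the following properties.
\begin{enumerate}
\item $\|Q_N(bb')-Q_N(b)Q_N(b')\|\to0$ and $\lim_\omega\|Q_N(b)\|=\|b\|$ for all $b,b'\in C(\bD,E)$.
\item For a flow $\gamma$ on $E$ and a selfadjoint $y\in C(\bD,E)$, let $\gamma^{N,y}$ be the perturbation of the flow $\Ad e^{itz_N}\otimes\gamma_t$ by $Q_N(y)$. Then
\[
\bigl\|\gamma^{N,y}_t(Q_N(b))-Q_N(\hat\gamma^y_t(b))\bigr\|\longrightarrow0,
\]
uniformly for $(t,y,b)$ in compact sets.
\end{enumerate}
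\end{lemma}
\begin{proof}
On the canonical basis of $\C^N$ define $z_N\xi_j=-2\pi j\xi_j$ and $S_N\xi_j=\sin(\pi j/N)\xi_{j+1}$, so that $S_N\xi_N=0$. Then $\|[S_N^*,S_N]\|\to0$ and $e^{itz_N}S_Ne^{-itz_N}=e^{-2i\pi t}S_N$. Thus $\zeta\mapsto(S_N)$ defines a $*$-homomorphism from $C(\bD)$ to $\prod M_N(\C)/\bigoplus M_N(\C)$. By the Choi-Effros theorem it lifts to u.c.p.\ maps $q_N$. Averaging over $\T$, we may assume that $q_N$ intertwines the rotation flow with $\Ad e^{itz_N}$. Evaluating on the monomials $\zeta^m\bar\zeta^n$ shows that the averaged maps are still lifts.

In $\prod_\omega M_N(\C)$ the normal element $(S_N)$ has rotation-invariant spectrum, and its modulus has spectrum $[0,1]$. Hence its spectrum is $\bD$. Set $Q_N=q_N\otimes\id_E$. These maps are asymptotically multiplicative, and the induced $*$-homomorphism into the ultraproduct is injective on $C(\bD)$. As $E$ is simple, it is injective. This gives (1). Moreover, $Q_N$ intertwines $\hat\gamma_t$ with $\Ad e^{itz_N}\otimes\gamma_t$, and asymptotic multiplicativity is uniform on compact sets. Therefore (2) follows from~(\ref{eq:Dyson}).
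\end{proof}

\subsection{Mapping cylinders}
Given an inclusion $A\subset C$, we set
\[
\Cyl(A,C)=\{g\in C([-1,1],C);\ g(-1)\in A\}.
\]
It contains $A$ as constant functions. The following lemma brings us back from larger algebras to $A$. It is the only place where we use the irreducible representation in the definition of admissibility.

\begin{lemma}\label{lem:cylinder}
Let $A$ be admissible and let $A\subset C$ with $C$ separable. Given a finite set $\cG\subset\Cyl(A,C)$ and $\ve>0$, there is a u.c.p.\ map $\phi:\Cyl(A,C)\to A$ such that, for all $g,g'\in\cG$ and $a\in\cG\cap A$,
\begin{equation}\label{eq:cylinder}
\|\phi(gg')-\phi(g)\phi(g')\|<\ve,\qquad\|\phi(g)\|>\|g(1)\|-\ve,\qquad\|\phi(a)-a\|<\ve .
\end{equation}
\end{lemma}
\begin{proof}
The proof is given in Appendix~\ref{app:cylinder}.
\end{proof}

\section{Construction of the Flow}\label{sec:flow}
In this section, we construct Gibbs modules over an admissible algebra $A$, which is fixed throughout.

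\subsection{The inductive step}
We call \emph{stage} a quadruple $(E,\cM,\iota,k)$, where $E$ is a Kirchberg algebra, $\cM=(\cH,F,h)$ is an irreducible Gibbs module over $E$, $\iota:A\to E$ is an embedding, and $k=k^*\in A$. We write $\gamma$ for the flow of $\cM$ and set $\alpha_t=\Ad e^{itk}$. The \emph{defect} of the stage at $a\in A$ is
\[
d(a)=\sup_{|t|\leq2}\|\gamma_t(\iota(a))-\iota(\alpha_t(a))\|.
\]

\begin{proposition}\label{prop:step}
Let $(E,\cM,\iota,k)$ be a stage, $\cF$ a finite subset of $A$, $X$ a finite subset of the unit ball of $E$, and $\ve>0$. Then there are a stage $(E',\cM',\iota',k')$ and an embedding $\kappa:E\to E'$ such that
\begin{enumerate}
\item $\cM'$ is an $\ve$-extension of $\cM$ along $\kappa$, and $\Tr e^{-\beta h'}=\infty$ for $\beta<1$.
\item $\iota'=\Ad W(1)\circ\kappa\iota$, where $W(r)$, $0\leq r\leq1$, is a norm-continuous path of unitaries of $E'$ with $W(0)=1$ and $\|[W(r),\kappa\iota(a)]\|<\ve$ for all $a\in\cF$.
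\item $d'(a)<\ve$ and $\|\alpha'_t(a)-\alpha_t(a)\|\leq6d(a)+\ve$ for all $a\in\cF$ and $|t|\leq1$.
\item For each $c\in X$ there is a contraction $a_c\in A$ such that $\|\iota'(a_c)\xi-c\xi\|\leq\ve\|\xi\|$ for all $\xi\in\cH$.
\end{enumerate}
\end{proposition}

The point of (3) is that the new defect is arbitrarily small, while the inner flow only moves by an amount controlled by the old defect.

\begin{proof}
We identify $A$ with $\iota(A)$, so that $\alpha$ is also a flow on $E$. Set $\ve'=\ve/3$. For $b\in C(\bD,E)$ and $0\leq\lambda\leq1$ we write $b^{(\lambda)}(\zeta)=b(\lambda\zeta)$.

\smallskip\noindent\emph{Step 1: Interpolation.}
Let $\eta$ be the suspension of the family
\[
\theta_s(\tau)=\gamma_{s\tau}\circ\alpha_{(1-s)\tau},\qquad(s,\tau)\in[0,1]^2 .
\]
Let $Z$ be the algebra of all $b\in C([0,1]\times\T,E)$ such that $b(0,\cdot)$ is a constant $b_0\in A$ and $b(1,\cdot)$ is a constant $b_1\in E$. It is separable and exact, and it contains $A$. As $\theta_0(\tau)=\alpha_\tau$ and $\theta_1(\tau)=\gamma_\tau$, it is invariant under $\eta$, and $(\eta_tb)_1=\gamma_t(b_1)$. We claim that
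\begin{equation}\label{eq:six}
\|\eta_t(a)-\alpha_t(a)\|\leq6d(a)\qquad\text{for all $a\in A$ and $|t|\leq1$}.
\end{equation}
Indeed, let $\tau\in[0,1]$. According as $\tau-t$ lies in $[-1,0]$, $[0,1]$ or $[1,2]$, the automorphism in~(\ref{eq:suspension}) is
\[
\theta_s(\tau)\theta_s(1)\theta_s(\tau-t+1)^{-1},\qquad\theta_s(\tau)\theta_s(\tau-t)^{-1},\qquad\text{or}\qquad\theta_s(\tau)\theta_s(1)^{-1}\theta_s(\tau-t-1)^{-1}.
\]
In each case it is a product of factors $\alpha_r$ and of at most three factors $\gamma_r$. The times $r$ add up to $t$, and their partial sums, taken from the right, stay in $[-2,2]$. If $r'$ and $r+r'$ lie in $[-2,2]$, then
\[
\|\gamma_r\alpha_{r'}(a)-\alpha_{r+r'}(a)\|\leq\|\alpha_{r'}(a)-\gamma_{r'}(a)\|+\|\gamma_{r+r'}(a)-\alpha_{r+r'}(a)\|\leq2d(a).
\]
Replacing the factors $\gamma_r$ by $\alpha_r$ one at a time, from the right, gives~(\ref{eq:six}).

\smallskip\noindent\emph{Step 2: Approximation of $\eta$ by inner flows of $A$.}
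Set $Z^0=\{b\in C(\bD,E);\ b(0)\in A\}$, so that $Z\subset Z^0$. By Lemma~\ref{lem:suspension} there is a selfadjoint $y\in Z^0$, with $y(0)=0$, such that $\hat\alpha^y_t$ is within $\ve'$ of $\eta_t$ on $\cF$ for $|t|\leq2$. Let $\Cyl_N=\Cyl(A,M_N(\C)\otimes E)$. We define u.c.p.\ maps $\Psi_N:Z^0\to\Cyl_N$ and selfadjoint elements $K_N\in\Cyl_N$ by
\[
\Psi_N(b)(\lambda)=Q_N\bigl(b^{(\max(\lambda,0))}\bigr),\qquad K_N(\lambda)=\min(1+\lambda,1)\,z_N\otimes1+\Psi_N(k+y)(\lambda).
\]
Note that $K_N(-1)=1\otimes k$. The maps $\Psi_N$ are the identity on $A$ and are asymptotically multiplicative, and $\lim_\omega\|\Psi_N(b)(1)\|=\|b\|$. Moreover, for $a\in A$,
\[
\sup_{|t|\leq2}\bigl\|e^{itK_N}ae^{-itK_N}-\Psi_N(\hat\alpha_t^y(a))\bigr\|\longrightarrow0 .
\]
Indeed, for $\lambda\leq0$ both terms equal $1\otimes\alpha_t(a)$. For $\lambda\geq0$ we have $\Ad e^{itK_N(\lambda)}=\alpha_t^{N,y^{(\lambda)}}$ and $\hat\alpha^y_t(a)^{(\lambda)}=\hat\alpha_t^{y^{(\lambda)}}(a)$, so Lemma~\ref{lem:disk} applies uniformly in $\lambda$.

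For each $N$ we now take a u.c.p.\ map $\phi_N:\Cyl_N\to A$ from Lemma~\ref{lem:cylinder}, and we set $\psi_N=\phi_N\Psi_N$ and $k_N=\phi_N(K_N)$. The finite set and the tolerance are chosen after $K_N$, so we can arrange that $\phi_N(e^{itK_N}ae^{-itK_N})$ is within $1/N$ of $e^{itk_N}ae^{-itk_N}$ for $a\in\cF$ and $|t|\leq2$. We also take the tolerance $\leq1/N$, and include in the finite set the images under $\Psi_N$ of the first $N$ terms of fixed dense sequences in $Z^0$ and in $A$. Then $(\psi_N)$ induces an injective $*$-homomorphism $\psi:Z^0\to A_\omega$ which is the identity on $A$, and
\begin{equation}\label{eq:inner}
\lim_\omega\sup_{|t|\leq2}\bigl\|e^{itk_N}ae^{-itk_N}-\psi_N(\eta_t(a))\bigr\|\leq\ve'\qquad\forall a\in\cF .
\end{equation}

\smallskip\noindent\emph{Step 3: Approximation of $\eta$ by flows of Gibbs modules.}
For $b\in Z$ set $\check b(s,\tau)=b(1-s,\tau)$. This is an element of $C(\bD,E)$. Lemma~\ref{lem:suspension}, applied to the family $\theta_{1-s}$, gives a selfadjoint $y'\in C(\bD,E)$ such that $\hat\gamma_t^{y'}(a)$ is within $\ve'$ of $(\eta_t(a))^{\vee}$ for $a\in\cF$ and $|t|\leq2$.

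Let $C_N=E\oplus(M_N(\C)\otimes E)$ act on $\cH\oplus(\C^N\otimes\cH\otimes\C^2)$. On the first summand we keep $\cM$. On the second one we forget the grading of $\cH$ and, in the even case, use the grading of $\C^2$. There we take for $F$ the flip of $\C^2$, and for Hamiltonian
\[
\bigl(z_N\otimes1+1\otimes h+Q_N(y')+\mu_N\bigr)\otimes1,\qquad\mu_N\in\R .
\]
This is a bounded perturbation of finitely many copies of $h$, so its partition function is finite, and it is $<\ve/2$ when $\mu_N$ is large. We obtain a Gibbs module over $C_N$ with flow $\gamma\oplus\gamma^{N,y'}$. It is an $\ve/2$-extension of $\cM$ along $\kappa_N(c)=c\oplus(1\otimes c)$.

By Lemma~\ref{lem:Fock} this module has an irreducible $\ve/2$-extension $\cM_N$ over a Kirchberg algebra $E_N\supset C_N$, whose flow $\gamma^N$ extends that of $C_N$. Thus $(E_N,\cM_N,\kappa_N)$ satisfies (1) for every $N$. Define u.c.p.\ maps $\chi_N:Z\to C_N\subset E_N$ by
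\[
\chi_N(b)=b_1\oplus Q_N(\check b).
\]
They agree with $\kappa_N$ on $A$, and Lemma~\ref{lem:disk} gives
\begin{equation}\label{eq:Gibbs}
\lim_\omega\sup_{|t|\leq2}\bigl\|\gamma^N_t(\kappa_N(a))-\chi_N(\eta_t(a))\bigr\|\leq\ve'\qquad\forall a\in\cF .
\end{equation}

\smallskip\noindent\emph{Step 4: Comparison of the two approximations.}
Set $B=\prod_\omega E_N$, and let $\kappa_\omega:E_\omega\to B$ be induced by $(\kappa_N)$. The sequences $(\kappa_N\psi_N)$ and $(\chi_N)$ induce unital $*$-homomorphisms $\Phi^0,\Phi^1:Z\to B$, both equal to $\kappa_\omega$ on $A$. They are injective, and hence full. They are joined by the following three paths of $*$-homomorphisms, where $0\leq\lambda\leq1$:
\[
b\mapsto\kappa_\omega\psi\bigl(b^{(1-\lambda)}\bigr),\qquad b\mapsto\kappa_\omega\bigl(b(\lambda,0)\bigr),\qquad b\mapsto\bigl(b_1\oplus Q_N(\check b^{(\lambda)})\bigr)_N .
\]
The first path ends at $b\mapsto\kappa_\omega(b_0)$ and the second one at $b\mapsto\kappa_\omega(b_1)$. The paths are point-norm continuous. All their members are induced by u.c.p.\ maps, and so they are nuclear by Lemma~\ref{lem:ultra}. Theorem~\ref{thm:Kirchberg} and Lemma~\ref{lem:ultra} therefore provide a unitary $U\in B$ such that $\Ad U\circ\Phi^0=\Phi^1$. It lies in $B_A:=B\cap\kappa_\omega(A)'$.

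We next correct the class of $U$ in $K_1(B_A)$. By Lemma~\ref{lem:ultra} there is an isometry $S\in B$ such that $\Phi^0(b)S=S\kappa_\omega(b_0)$ for all $b\in Z$. In particular, $S\in B_A$. As $b_0\in A$, the unitary $V=SU^*S^*+1-SS^*$ commutes with $\Phi^0(Z)$, and $[V]=-[U]$ in $K_1(B_A)$. Hence $UV$ also conjugates $\Phi^0$ to $\Phi^1$, and $UV=e^{ig_1}\cdots e^{ig_m}$ with $g_j=g_j^*\in B_A$. Lift each $g_j$ to a bounded selfadjoint sequence $(g_{j,N})$ and set $W_N(r)=e^{irg_{1,N}}\cdots e^{irg_{m,N}}$. Then, for $a\in A$ and $b\in Z$,
\begin{equation}\label{eq:match}
\lim_\omega\sup_{0\leq r\leq1}\|[W_N(r),\kappa_N(a)]\|=0,\qquad\lim_\omega\bigl\|\Ad W_N(1)\bigl(\kappa_N\psi_N(b)\bigr)-\chi_N(b)\bigr\|=0 .
\end{equation}
As all the maps are contractive, the second limit is uniform on compact subsets of $Z$.

\smallskip\noindent\emph{Step 5: Conclusion.}
Take $E'=E_N$, $\cM'=\cM_N$, $\kappa=\kappa_N$, $W=W_N$, $k'=k_N$ and $\iota'=\Ad W(1)\circ\kappa|_A$. We check that (2)--(4) hold for all $N$ in some set of $\omega$. Property (2) follows from~(\ref{eq:match}). For $a\in\cF$ and $|t|\leq2$, consider the elements
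\[
\gamma^N_t(\iota'(a)),\qquad\gamma_t^N(\kappa(a)),\qquad\chi_N(\eta_t(a)),\qquad\iota'\psi_N(\eta_t(a)),\qquad\iota'(\alpha'_t(a)).
\]
By~(\ref{eq:match}), (\ref{eq:Gibbs}), (\ref{eq:match}) and~(\ref{eq:inner}), the successive distances are at most $0$, $\ve'$, $0$ and $\ve'$ in the limit along $\omega$, uniformly in $t$. This gives $d'(a)<\ve$. Likewise, using~(\ref{eq:inner}), (\ref{eq:six}) and the fact that $\psi$ is the identity on $A$, we get
\[
\lim_\omega\sup_{|t|\leq1}\|\alpha_t'(a)-\alpha_t(a)\|\leq\ve'+6d(a).
\]
This proves (3). Finally, for $c\in X$ let $b\in Z$ be the function $b(s,\tau)=sc$, and set $a_c=\psi_N(b)$. By~(\ref{eq:match}) the element $\iota'(a_c)$ is close to $\chi_N(b)$, which acts on the subspace $\cH$ as $b_1=c$. This gives (4).
\end{proof}

\subsection{Passage to the limit}
We can now prove the dynamical form of our result.

\begin{theorem}\label{thm:flow}
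Let $A$ be an admissible $C^*$-algebra. Then every class $x\in K^i(A)$, $i=0,1$, is represented by an irreducible Gibbs module $(\cH,F,h)$ over $A$ whose flow is approximately inner, and such that $\Tr e^{-\beta h}<\infty$ if and only if $\beta\geq1$.
\end{theorem}
\begin{proof}
We construct stages $(E_n,\cM_n,\iota_n,k_n)$, $n\geq1$, with $\cM_n=(\cH_n,F_n,h_n)$. The first one is given by Proposition~\ref{prop:start}, with $k_1=0$. Fix a dense sequence in $A$. Each time a space $\cH_n$ is constructed, fix an orthonormal basis of it, homogeneous in the even case. Let $V_n\subset\cH_n$ be spanned by the first $n$ vectors of each of the bases of $\cH_1\subset\cdots\subset\cH_n$.

By irreducibility, Kaplansky's density theorem and compactness, there is a finite subset $X_n$ of the unit ball of $E_n$ such that each even contraction of $V_n$ is within $2^{-n}$ of $c|_{V_n}$ for some $c\in X_n$. Let $\cF_n$ consist of the first $n$ terms of the dense sequence and of all the elements $a_c$ produced at the earlier steps. We obtain the next stage, along with $\kappa_n:E_n\to E_{n+1}$ and a path $W_n$, by applying Proposition~\ref{prop:step} to $(\cF_n,X_n,2^{-n})$.

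Let $\cH$ be the completion of $\bigcup\cH_n$. The operators $F_n$ and $h_n$ assemble into commuting selfadjoint operators $F$ and $h$. We have $F^3=F$, $\ker F=\ker F_1$, and $\Tr e^{-h}\leq\Tr e^{-h_1}+1$. On the other hand, $\Tr e^{-\beta h}\geq\Tr e^{-\beta h_2}=\infty$ for $\beta<1$. Each $E_n$ has a faithful representation $\rho_n$ on $\cH$, given on $\cH_m$, $m>n$, by $\kappa_{m-1}\cdots\kappa_n$. It satisfies $[F,\rho_n(c)]=[F_n,c]\oplus0$. Define
\[
\pi_{n+r}=\rho_{n+1}\circ\Ad W_n(r)\circ\kappa_n\iota_n,\qquad0\leq r\leq1 .
\]
This is a point-norm continuous path of faithful representations of $A$, with $\pi_n=\rho_n\iota_n$. As $\|\pi_{n+r}(a)-\pi_n(a)\|<2^{-n}$ for $a\in\cF_n$, it converges in point-norm to a faithful representation $\pi=\pi_\infty$. All the commutators $[F,\pi_u(a)]$, $1\leq u\leq\infty$, are compact, and so we have a homotopy of Fredholm modules. Therefore the class of $(\pi,\cH,F)$ is $\iota_1^*[\cM_1]=x$.

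Set $\alpha_t^n=\Ad e^{itk_n}$. For $a\in\cF_{n-1}$ we have $d_n(a)<2^{1-n}$, and hence
\[
\|\alpha_t^{n+1}(a)-\alpha_t^n(a)\|\leq13\cdot2^{-n}\qquad\text{for }|t|\leq1 .
\]
Thus, for every $a\in A$, the sequence $\alpha^n_t(a)$ converges uniformly on $[-1,1]$ to a continuous function $\alpha_t(a)\in A$. Moreover, $d_n(a)\to0$. For $\xi\in\cH_m$, $n\geq m$ and $|t|\leq1$, we have
\[
\bigl\|e^{ith}\pi_n(a)e^{-ith}\xi-\pi_n(\alpha^n_t(a))\xi\bigr\|\leq d_n(a)\|\xi\| .
\]
Letting $n\to\infty$ gives $e^{ith}\pi(a)e^{-ith}=\pi(\alpha_t(a))$ for $|t|\leq1$. It follows that $\Ad e^{ith}$ restricts to a flow $\alpha$ on $A\simeq\pi(A)$. By the group law, $\alpha^n_t(a)\to\alpha_t(a)$ uniformly on compact sets of times, so this flow is approximately inner.

It remains to prove irreducibility. Let $T$ be an even contraction of $\cH$ and $T_n$ its compression to $V_n$. Choose $c\in X_n$ with $\|c|_{V_n}-T_n\|\leq2^{-n}$. As $a_c\in\cF_m$ for all $m>n$, we have $\|\pi(a_c)-\pi_{n+1}(a_c)\|\leq2^{-n}$. Hence $\|\pi(a_c)|_{V_n}-T_n\|\leq3\cdot2^{-n}$. The spaces $V_n$ increase and have dense union, so $T$ is a strong limit of contractions of $\pi(A)$.
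\end{proof}

\begin{corollary}\label{cor:KMS}
Every admissible $C^*$-algebra $A$ has an approximately inner flow with a type I factorial KMS state at each inverse temperature $\beta\geq1$. If $A$ has no amenable trace, then the generator $\delta$ of this flow is not a pointwise limit of inner $*$-derivations on any dense subspace of $A$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:flow} with $i=1$ and $x=0$, and take the states with density proportional to $e^{-\beta h}$. Suppose that $i[l_n,a]\to\delta(a)$ on a dense subspace, where $l_n=l_n^*\in A$. Let $\varrho_n$ be the density matrix proportional to $e^{-(h-l_n)}$. Duhamel's formula and H\"older's inequality give
\[
\|[\varrho_n,a]\|_1\leq\|[h-l_n,a]\|=\|\delta(a)-i[l_n,a]\|\longrightarrow0 .
\]
Any weak-$*$ cluster point of the states $\Tr(\varrho_n\,\cdot)$ is then a hypertrace, and so $A$ has an amenable trace.
\end{proof}

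\begin{remark}\label{rmk:Jorgensen}
J{\o}rgensen~\cite{Jo} showed that an approximately inner flow with a KMS state forces the existence of a trace, provided the definition of approximate innerness is symmetrized. Taking $A=\cO_2$ in Corollary~\ref{cor:KMS} shows that this fails for the usual definition. The same example shows that the set of pointwise convergence of the approximating generators, which is studied in~\cite{BKR}, may fail to be a core for every choice of the approximating sequence.
\end{remark}

\section{Existence of Twisted Spectral Triples}\label{sec:triples}
In this section, we turn the Gibbs modules of Theorem~\ref{thm:flow} into twisted spectral triples.

\subsection{The smooth subalgebra}
Let $A$ be admissible, $x\in K^i(A)$ and $p>0$. We take the module of Theorem~\ref{thm:flow} and regard $A$ as a subalgebra of $\cL(\cH)$. After adding a constant to $h$ and dividing by $p$, we have
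\begin{equation}\label{eq:dimension}
h\geq0,\qquad\Tr e^{-sh}<\infty\ \Longleftrightarrow\ s\geq p .
\end{equation}
Set $\Delta=e^h$ and $\alpha_t=\Ad\Delta^{it}$. If $a\in A$ is entire for $\alpha$, then it preserves $\dom\Delta^r$, and on this domain $\Delta^ra=\alpha_{-ir}(a)\Delta^r$. We call an operator $T$ \emph{smoothing} if $\Delta^rT\Delta^r$ is bounded for all $r\geq0$, and we define
\[
\cA=\{a\in A;\ \text{$a$ is entire and $[F,a]$ is smoothing}\}.
\]
The smoothing operators form a bimodule over the entire elements, and $F$ commutes with $\Delta$. Therefore $\cA$ is a unital $*$-algebra which is preserved by $\alpha_z$ for all $z\in\C$.

Let $P_\lambda=1_{[0,\lambda]}(h)$. We say that $T$ is a \emph{finite matrix} if $T=P_\lambda TP_\lambda$ for some $\lambda$. Let $\cA_c$ be the set of all $a\in A$ with compact Arveson spectrum such that $[F,a]$ is a finite matrix. If the spectrum of $a$ lies in $[-\mu,\mu]$, then $aP_\lambda=P_{\lambda+\mu}aP_\lambda$. Hence $\cA_c$ is a $*$-subalgebra of $\cA$.

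\begin{lemma}\label{lem:dense}
The algebra $\cA_c$ is dense in $A$.
\end{lemma}
\begin{proof}
The argument is a variant of the proof of Kadison's transitivity theorem. Set $\partial=[F,\cdot]$. As $F^3=F$, we have $\partial(\partial^2-1)(\partial^2-4)=0$. Thus $\partial G\partial=\partial$, where $G=\frac14(5\partial-\partial^3)$ has norm $\leq5$. Let $Y=\partial(\cK^{\mathrm{ev}})$. For $a\in A$ the operator $G\partial a$ is even and compact, and so $\partial(A)\subset Y$.

Let $T\in Y$. Then $GT$ is even and $\partial GT=T$. By irreducibility and Kaplansky's density theorem, there is a net $(b_j)$ in $A$, with $\|b_j\|\leq5\|T\|$, which converges $\sigma$-weakly to $GT$. The operators $\partial b_j$ and $T$ are compact, so $\partial b_j\to T$ in the weak topology of the Banach space $\cK(\cH)$. Taking a convex combination, we get $b\in A$ with $\|b\|\leq5\|T\|$ and $\|T-\partial b\|\leq\frac12\|T\|$. As $T-\partial b\in Y$, we may iterate. Summing the resulting series gives $b\in A$ such that
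\[
\partial b=T,\qquad\|b\|\leq10\|T\| .
\]

Given $a\in A$, apply this to $T=\partial a-P_\lambda(\partial a)P_\lambda$. This operator lies in $Y$, and its norm tends to $0$ as $\lambda\to\infty$. Then $a'=a-b$ is close to $a$, and $\partial a'$ is a finite matrix. Finally, $a'$ is a limit of elements $\int f(t)\alpha_t(a')dt$ with $\hat f\in C_c^\infty(\R)$, and these belong to $\cA_c$.
\end{proof}

The following lemma is a version of the Oka principle of Bost~\cite{Bo}.

\begin{lemma}\label{lem:idempotents}
Every idempotent of $M_l(A)$, $l\geq1$, is a norm limit of idempotents of $M_l(\cA)$.
\end{lemma}
\begin{proof}
The proof is given in Appendix~\ref{app:idempotents}.
\end{proof}

\subsection{The existence theorem}
Putting everything together, we arrive at the main result of the paper.

\begin{theorem}\label{thm:main}
Let $A$ be an admissible $C^*$-algebra, $x\in K^i(A)$, $i=0,1$, and $p>0$. Then there is a twisted spectral triple $(\cA,\cH,D)_\sigma$ of parity $i$ with the following properties.
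\begin{enumerate}
\item $A$ acts faithfully on $\cH$, $\cA$ is a dense $*$-subalgebra of $A$, and $\sigma=\alpha_{-i}$ for some approximately inner flow $\alpha$ on $A$.
\item $\Tr|D|^{-s}<\infty$ if and only if $s\geq p$.
\item The triple is Lipschitz regular and represents $x$.
\item In the even case, the idempotents over $\cA$ generate $K_0(A)$, and
\[
\ind D_{e,\sigma}=\acou{x}{[e]}\qquad\forall e=e^2\in M_l(\cA).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
With the above notation, set $D=F\Delta$ and $\sigma=\alpha_{-i}$. Then $\sigma$ is an automorphism of $\cA$ such that $\sigma(a)^*=\sigma^{-1}(a^*)$, and $\cA$ is dense by Lemma~\ref{lem:dense}. The operator $D$ is selfadjoint on $\dom\Delta$, which is preserved by $\cA$. We have $\sgn D=F$ and $|D|=F^2\Delta$. As $\ker F$ is finite-dimensional, $D$ has compact resolvent, and (2) follows from~(\ref{eq:dimension}). For $a\in\cA$ we have $\sigma(a)\Delta=\Delta a$, and so
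\[
[D,a]_\sigma=\Delta[F,a],\qquad[|D|,a]_\sigma=\Delta[F^2,a].
\]
Both operators are smoothing, and in particular bounded. This proves (1)--(3).

Close idempotents are equivalent, so the first assertion of (4) follows from Lemma~\ref{lem:idempotents}. Let $e=e^2\in M_l(\cA)$. The even operator $\Delta$ maps $e(\dom D)^l$ bijectively onto $\sigma(e)\cH^l$, and $D_{e,\sigma}$ is the composition of this bijection with $\sigma(e)F\sigma(e)$. Hence $\ind D^\pm_{e,\sigma}=\pm\acou{x}{[\sigma(e)]}$. The idempotents $\alpha_{-ir}(e)$, $0\leq r\leq1$, join $e$ to $\sigma(e)$, and so $[\sigma(e)]=[e]$ in $K_0(A)$. This gives the index formula.
\end{proof}

\begin{remark}
If $A$ has no amenable trace, then by~\cite{Co} it has no unital finitely summable ordinary spectral triple, over any dense subalgebra. This is the case for Kirchberg algebras, and for $C^*_r(\Gamma)$ with $\Gamma$ non-amenable. For these algebras the twist in Theorem~\ref{thm:main} is thus indispensable.
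\end{remark}

\begin{remark}
The subalgebra $\cA$ and the flow depend on $x$, and $\cA$ cannot be prescribed in general. Indeed, a finitely summable Lipschitz regular twisted spectral triple gives a finitely summable Fredholm module over the same algebra~\cite{CM}. By a theorem of Puschnigg~\cite{Pu}, if $\Gamma$ is a higher rank lattice, no non-zero class of $C^*_r(\Gamma)$ has such a module over $\C\Gamma$. Likewise, the example in~\cite{GM} of a class with no finitely summable representative shows that some hypothesis on $A$ is needed. We do not know whether exactness can be dropped. We also make no claim about the dimension spectrum or the metric properties of our triples.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:cylinder}}\label{app:cylinder}
We combine the excision of pure states with the argument by which Voiculescu~\cite{Vo} proved that cones are quasidiagonal. Let $A\subset\cL(\cH_0)$ be irreducible, with $A\cap\cK=\{0\}$, where $\cK=\cK(\cH_0)$. It is convenient to parametrize the cylinder by $[0,1]$, so that $g(0)\in A$. Set
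\[
I=C_0((0,1],\cK),\qquad A^\sharp=A+I\subset C([0,1],\cL(\cH_0)).
\]

\begin{lemma}\label{lem:sharp}
Given a finite set $\cG\subset A^\sharp$ and $\ve>0$, there is a u.c.p.\ map $\phi:A^\sharp\to A$ satisfying~(\ref{eq:cylinder}).
\end{lemma}
\begin{proof}
Let $(\xi_j)$ be an orthonormal basis of $\cH_0$, with matrix units $e_{jl}$, and let $\varphi$ be the pure state of $A$ defined by $\xi_1$. By~\cite[Proposition 2.2]{AAP} there are positive elements $v_m\in A$ of norm one such that $\|v_mav_m-\varphi(a)v_m^2\|\to0$ for all $a\in A$. Let $v=(v_m)\in A_\omega$. For $f,f'\in C_0(0,1]$ and $a\in A$ we then have
\begin{equation}\label{eq:excision}
f(v)af'(v)=\varphi(a)(ff')(v),\qquad\text{and hence}\qquad\|af(v)\|\leq\|a\xi_1\|\,\|f\|_\infty .
\end{equation}
By Kadison's transitivity theorem there are $a_j\in A$ such that $a_j\xi_1=\xi_j$, with $a_1=1$. As $\varphi(a_j^*a_l)=\delta_{jl}$, the equality in~(\ref{eq:excision}) shows that
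\[
\Lambda(f\otimes e_{jl})=a_jf(v)a_l^*
\]
defines a $*$-homomorphism $I\to A_\omega$. The inequality shows that $aa_jf(v)=\sum_n\acou{\xi_n}{a\xi_j}a_nf(v)$, with norm convergence. Thus $a\Lambda(g)=\Lambda(ag)$ for $a\in A$ and $g\in I$, and so $\Lambda$ extends to a $*$-homomorphism $A^\sharp\to A_\omega$ which is the identity on $A$.

The kernel of $\Lambda|_I$ has the form $C_0(O,\cK)$, where $O$ is open in $(0,1]$. As $\Lambda(f\otimes e_{11})=f(v)$ and $1$ is in the spectrum of $v$, we have $1\notin O$. Hence $\|\Lambda(g)\|\geq\|g(1)\|$ for $g\in I$. Multiplying by contractions of $I$ extends this inequality to all $g\in A^\sharp$.

As $I$ is nuclear, $\Lambda|_I$ lifts to completely positive contractions $\Lambda_m:I\to A$. For a positive contraction $u\in I$, the maps
\[
\phi_m(g)=\Lambda_m(ugu)+\bigl(1-\Lambda_m(u^2)\bigr)^{\frac12}g(0)\bigl(1-\Lambda_m(u^2)\bigr)^{\frac12}
\]
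are u.c.p.\ from $A^\sharp$ to $A$. They induce the map $g\mapsto\Lambda\bigl(ugu+(1-u^2)^{\frac12}g(0)(1-u^2)^{\frac12}\bigr)$. This converges pointwise to $\Lambda$ when $u$ runs through an approximate unit of $I$ which is quasicentral in $A^\sharp$. We conclude by choosing first $u$ and then $m$.
\end{proof}

In view of Lemma~\ref{lem:sharp}, it is enough to find a u.c.p.\ map $\Theta:\Cyl(A,C)\to A^\sharp$ which, up to an arbitrarily small error, is multiplicative on $\cG$, fixes $\cG\cap A$, and satisfies $\|\Theta(g)(1)\|\geq\|g(1)\|$ on $\cG$.

Let $\ve'>0$ and $\cG'=\cG\cup\cG\cG$. Take a faithful representation $\rho$ of $C$ of infinite multiplicity. By Voiculescu's theorem we may assume that it acts on $\cH_0$ and that $\|\rho(g(0))-g(0)\|<\ve'$ for $g\in\cG'$. Choose $m$ so that each $g\in\cG'$ varies by less than $\ve'$ on intervals of length $1/m$. Choose continuous functions $f_0,\ldots,f_m\geq0$ on $[0,1]$ such that $\sum f_j^2=1$ and $f_j(t)=0$ for $|t-j/m|\geq1/m$. Let $(u_n)$ be an approximate unit of $\cK$ which is quasicentral for $C_1=C^*(A,\rho(C))$. Define
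\[
\Theta_n(g)(\lambda)=f_0(\lambda u_n)g(0)f_0(\lambda u_n)+\sum_{j=1}^mf_j(\lambda u_n)\rho\bigl(g(j/m)\bigr)f_j(\lambda u_n).
\]
These maps are u.c.p. They take values in $A^\sharp$, since $f_0(0)=1$ and $f_j(0)=0$ for $j\geq1$.

By quasicentrality, $f\otimes c\mapsto(f(\lambda u_n)c)_n$ defines a $*$-homomorphism $\Xi$ from $C([0,1],C_1)$ to the algebra of bounded sequences in $C([0,1],\cL(\cH_0))$ modulo null sequences. In that algebra,
\[
(\Theta_n(g))_n=\Xi\Bigl(f_0^2\otimes g(0)+\sum_{j\geq1}f_j^2\otimes\rho(g(j/m))\Bigr).
\]
For $g\in\cG'$ the right-hand side is within $2\ve'$ of $\Xi(\rho\circ g)$, which is multiplicative in $g$. For $a\in\cG\cap A$ it is within $\ve'$ of $a$. Finally, as $u_n\to1$ strongly and $f_m(1)=1$, the operators $\Theta_n(g)(1)$ converge strongly to $\rho(g(1))$. Hence $\liminf\|\Theta_n(g)(1)\|\geq\|g(1)\|$. We may thus take $\Theta=\Theta_n$, with $\ve'$ small and $n$ large. This proves Lemma~\ref{lem:cylinder}.

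\section{Proof of Lemma~\ref{lem:idempotents}}\label{app:idempotents}
Replacing $A$ and $\cH$ by $M_l(A)$ and $\cH^l$, we may assume that $l=1$. For $r\geq0$ let $B_r$ be the Banach algebra of all $a\in A$ such that
\[
\|a\|_r=\max_\pm\|\Delta^{\pm r}a\Delta^{\mp r}\|+\|\Delta^r[F,a]\Delta^r\|<\infty,
\]
and let $A_r$ be the closure of $\cA_c$ in $B_r$. By the three lines theorem these norms increase with $r$, and $\bigcap_rA_r\subset\cA$. By Lemma~\ref{lem:dense} we have $A_0=A$. The flow $\alpha$ is isometric and strongly continuous on $A_r$, and the elements of $\cA_c$ are entire in $A_r$.

It is enough to show that each idempotent $e\in A_r$ is an $A_r$-limit of idempotents of $A_{r+1}$. Indeed, starting from $e_0\in A$, we can then choose idempotents $e_n\in A_n$ with $\|e_{n+1}-e_n\|_n<2^{-n}\ve$. They converge in every $A_r$ to an idempotent of $\cA$ within $2\ve$ of $e_0$.

Let $\Omega$ be the union of the open disks of radius $\frac14$ centered at $0$ and $1$. If $a$ has spectrum in $\Omega$, we denote by $\chi(a)$ its Riesz idempotent for the second disk. Replacing $e$ by $\chi(a)$, with $a\in\cA_c$ close to $e$, we may assume that $e$ is in the domain of the generator $\delta$ of $\alpha$ on $A_r$. Then $\delta(e)=[b,e]$, where $b=[\delta(e),e]$. Choose $b_j\in\cA_c$ converging to $b$ in $A_r$, and let $\alpha^j$ be the group of automorphisms of $A_r$ generated by $\delta-[b_j,\cdot]$. There is a constant $M$, independent of $j$, such that
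\[
\|\alpha_t^j(e)-e\|_r\leq|t|e^{M|t|}\,\|[b-b_j,e]\|_r .
\]
Therefore $f_j=\pi^{-\frac12}\int e^{-t^2}\alpha^j_t(e)dt$ is entire for $\alpha^j$, and $\alpha^j_z(f_j)\to e$ in $A_r$, uniformly for $z$ in compact sets.

We have $\alpha^j_t=\Ad w^j_t\circ\alpha_t$, where $w^j_t$ is given by the series~(\ref{eq:Dyson}) with $y=ib_j$. As $b_j$ is entire, this series and the similar series for $(w^j_t)^{-1}$ extend to entire functions of $t$. Hence $f_j$ is entire for $\alpha$, and $\alpha_z(f_j)$ is similar to $\alpha^j_z(f_j)$. Fix $j$ so large that $f_j$ is close to $e$ and that $\alpha_z(f_j)$ has spectrum in $\Omega$ for $|z|\leq r+1$. The latter property then holds on the whole strip $\Sigma=\{|\op{Im}z|\leq r+1\}$.

There is $a\in\cA_c$ such that $\sup_{z\in\Sigma}\|\alpha_z(a-f_j)\|_r$ is as small as we wish. To see this, first replace $f_j$ by $\int g(t)\alpha_t(f_j)dt$, where $g$ runs through a bounded approximate identity of $L^1(\R)$ with $\hat g\in C^\infty_c(\R)$. Then replace $f_j$ under the integral by a close element of $\cA_c$. We may thus assume that $a$ is close to $e$ in $A_r$, and that $\alpha_z(a)$ has spectrum in $\Omega$ for all $z\in\Sigma$.

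Let $\lambda\notin\Omega$. Then $t\mapsto\alpha_t((\lambda-a)^{-1})$ extends analytically to $\Sigma$, and
\[
[F,(\lambda-a)^{-1}]=(\lambda-a)^{-1}[F,a](\lambda-a)^{-1}.
\]
Hence $(\lambda-a)^{-1}\in B_{r+1}$. As $\C\setminus\Omega$ is connected and unbounded, this resolvent lies in the closed unital subalgebra of $B_{r+1}$ generated by $a$, and so in $A_{r+1}$. It follows that $\chi(a)$ is an idempotent of $A_{r+1}$, and it is close to $\chi(e)=e$ in $A_r$. This proves Lemma~\ref{lem:idempotents}.

\end{document}
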